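\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\calp}{{\mathcal P}}
\newcommand{\db}{\bar\partial}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\Nil}{\operatorname{Nil}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sHom}{{\mathcal H}om}
\renewcommand{\phi}{\varphi}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheoremstyle{colon}{8pt}{8pt}{}{}{\bfseries}{:}{.5em}{}
\theoremstyle{colon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
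\newenvironment{pf}{\par\noindent{\bf Proof:}}{\ \rule{4pt}{4pt}\par\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\LARGE\bf Coherent sheaves on generic tori\\[2mm] and unitary local systems}
\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

{\small
\hspace{0.12\linewidth}
\begin{minipage}[t]{0.7\linewidth}
{\bf Abstract}\\
Verbitsky proved that generic compact complex tori of the same
dimension $n\geq 3$ have equivalent categories of coherent sheaves.
We give a short proof, without twistor spaces or deformation theory.
We describe the category explicitly, by unitary local systems,
commuting nilpotent operators and modules over the ring of convergent
power series. The complex structure does not appear in the description.
\end{minipage}
}

{\small\tableofcontents}


\section{Introduction}

A complex projective variety $M$ is determined by its category
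$\Coh(M)$ of coherent sheaves. Verbitsky discovered that this fails for
compact K\"ahler manifolds. In \cite{V2} he showed that all generic K3
surfaces share the same category, and so do all generic tori of a given
even dimension. In \cite{V1} he treated tori of every dimension
$n\geq 3$, under the following assumption.

\begin{definition}\label{generic}
A compact complex torus $T$ of dimension $n\geq 3$ is {\bf generic} if
its only subtori are $0$ and $T$, and
$H^{p,p}(T)\cap H^{2p}(T,\Z)=0$ for $p=1,2$.
\end{definition}

Our purpose is to give a simpler proof of the main result of \cite{V1}.

\begin{theorem}\label{main}
For any two generic tori $T$, $T'$ of the same dimension $n\geq 3$,
there is a $\C$-linear equivalence $\Coh(T)\cong\Coh(T')$.
\end{theorem}

The proof is completed in Section \ref{final}.

The argument of \cite{V1} transports sheaves from $T$ to $T'$ through
families of tori. It develops a twistor transform for families over
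$SO(2n)/U(n)$, and uses deformation theory and Massey products to extend
bundles from one fibre to the total space. Singularities are then spread
along twistor sections. Finally, a measure-theoretic argument joins $T$
to $T'$ by a chain of at most six such families.

We work on a single torus and compute its category of coherent sheaves.
Fix $n$, and let $R=\C\{z_1,\dots,z_n\}$ be the ring of convergent power
series. A local system of finite-dimensional complex vector spaces is
called unitary if it admits a parallel Hermitian metric. Morphisms are
not required to respect metrics.

\begin{definition}\label{nil}
A {\bf nilpotent system} on a connected topological manifold $X$ is a
unitary local system $W$ with an $n$-tuple $N=(N_1,\dots,N_n)$ of
commuting nilpotent endomorphisms. Nilpotent systems form a category
$\Nil(X)$, whose morphisms are the maps of local systems commuting with
each $N_i$.
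\end{definition}

\begin{definition}\label{model}
An object of the category $\calc(X)$ is a nilpotent system $(W,N)$
together with $R$-modules $M_x$ and $R$-linear maps
\[
u_x:\; M_x\longrightarrow W_x\otimes_\C R \qquad (x\in X).
\]
Each $u_x$ must have kernel and cokernel of finite dimension over $\C$,
and all but finitely many $u_x$ must be bijective. A morphism consists of
a morphism $\phi:(W,N)\to(W',N')$ in $\Nil(X)$ and $R$-linear maps
$g_x:M_x\to M'_x$ such that $u'_xg_x=(\phi_x\otimes 1)u_x$.
\end{definition}

The category $\calc(X)$ depends only on $n$ and the topological space
$X$. Theorem \ref{main} is therefore a consequence of the next statement.

\begin{theorem}\label{structure}
For a generic torus $T$ of dimension $n\geq 3$, there is a $\C$-linear
equivalence $\Coh(T)\cong\calc(T)$.
\end{theorem}

For a sheaf $F$, the pair $(W,N)$ encodes the double dual $F^{**}$, and
$u_x$ is the natural map of stalks $F_x\to F^{**}_x$. In
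Section \ref{bundles} we embed $\Nil(T)$ in the category of vector
bundles, and trivialize the stalks of the resulting bundles functorially.
In Section \ref{reflexive} we show that every reflexive sheaf is one of
these bundles. In Section \ref{singular} we recover $F$ from $F^{**}$ and
the maps $u_x$ by a fibre product. The one deep result we quote is the
theorem of Bando and Siu on stable sheaves over K\"ahler manifolds,
which \cite{V1} quotes as well. No result of \cite{V1} or \cite{V2} is
assumed.

Several ingredients are known. Section \ref{reflexive} adapts arguments
of Voisin \cite[Appendix]{Vo} and Verbitsky \cite[Section 3]{V1}; see also
\cite[Section 2]{Me}. The bundles of Section \ref{bundles} are the
homogeneous bundles of Matsushima and Morimoto \cite{Ma,Mo}. Descriptions
of their category by linear algebra go back to Mukai \cite{Mu} for abelian
varieties; see \cite{FL} for unipotent bundles on complex tori. Their
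presentation by a parallel $(0,1)$-form is obtained in
\cite[Section 6]{V1} from deformation theory, and here from the five
lemma. The fibre product is an elementary relative of the patching
constructions of algebraic geometry, such as \cite{BL}.

The closest precedent for our plan is a heuristic paragraph in
\cite[Subsection 1.3]{V2}. There Verbitsky suggests avoiding twistors by
giving each bundle a functorial flat connection, passing to a nearby
complex structure, and gluing in the singularities in flat coordinates.
We keep $(W,N)$ fixed and let the flat connection change. As a result the
two complex structures need not be close, and no $\operatorname{Ext}$-groups
on different tori have to be compared.

Throughout, $T=\C^n/\Gamma$, with its standard flat K\"ahler metric.
Near a point $x\in T$ we use the standard coordinates $z_1,\dots,z_n$,
translated so as to vanish at $x$. This identifies $\calo_{T,x}$ with $R$.
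The forms $d\bar z_i$ are defined on all of $T$.


\section{Nilpotent systems and vector bundles}\label{bundles}

In this section the torus $T$ need not be generic.

\subsection{The bundle of a nilpotent system}

Let $(W,N)\in\Nil(T)$. Denote by $A^q(W)$ the space of smooth
$(0,q)$-forms on $T$ with coefficients in $W$, and put
\[
\db_N:=\db+\sum_i d\bar z_i\wedge N_i .
\]
On a small ball centred at $x$, the system $W$ is constant with fibre
$W_x$. Since the $N_i$ commute, on this ball we have
\[
\db_N=e^{-\sum\bar z_iN_i}\circ\db\circ e^{\sum\bar z_iN_i}.
\]
Hence the local sections killed by $\db_N$ are exactly the
$e^{-\sum\bar z_iN_i}f$, with $f$ a holomorphic $W_x$-valued function.
They form a locally free $\calo_T$-module $B(W,N)$, whose Dolbeault
complex is $(A^\bullet(W),\db_N)$. In particular,
$B(W,0)=W\otimes_\C\calo_T$.

We have obtained a functor $B:\Nil(T)\to\Coh(T)$, along with $R$-linear
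isomorphisms
\[
\tau_x:\;W_x\otimes_\C R\longrightarrow B(W,N)_x,\qquad
f\longmapsto e^{-\sum\bar z_iN_i}f .
\]
A morphism $\phi:(W,N)\to(W',N')$ intertwines the exponentials, so
\begin{equation}\label{natural}
B(\phi)_x\circ\tau_x=\tau'_x\circ(\phi_x\otimes 1).
\end{equation}

\subsection{Morphisms and extensions}

The parallel forms make up a subcomplex
\[
K^\bullet(W):=H^0(T,W)\otimes_\C
\Lambda^\bullet\langle d\bar z_1,\dots,d\bar z_n\rangle
\]
of $(A^\bullet(W),\db_N)$.

\begin{lemma}\label{parallel}
The inclusion $(K^\bullet(W),\db_N)\subset(A^\bullet(W),\db_N)$ induces an
isomorphism on cohomology.
\end{lemma}

\begin{pf}
Suppose first that $N=0$. Give $W$ a parallel metric, and let $\nabla$
be the flat unitary connection on $W$-valued forms. In a local parallel
frame the $\db$-Laplacian acts on each coefficient as half the Euclidean
Laplacian, so it equals $\frac12\nabla^*\nabla$. Since $T$ is compact, the
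harmonic forms are exactly the parallel ones, and the Hodge theorem gives
the claim.

For $N\neq0$ we use induction on $\rk W$. Commuting nilpotent operators
have a common null vector, so $W':=\bigcap_i\ker N_i$ is a non-zero proper
local subsystem of $W$. Its orthogonal complement splits the sequence of
local systems
\[
0\longrightarrow W'\longrightarrow W\longrightarrow W/W'\longrightarrow 0 .
\]
Thus $W'$ and $W/W'$, with the induced operators, are nilpotent systems of
smaller rank, and both $K^\bullet$ and $A^\bullet$ take this sequence to a
short exact sequence of complexes. Now apply the five lemma to the two
long exact sequences.
\end{pf}

\begin{corollary}\label{full}
The functor $B$ is fully faithful. Every extension of $B(W'',N'')$ by
$B(W',N')$ is isomorphic to $B(W,N)$ for some nilpotent system $(W,N)$.
\end{corollary}

\begin{pf}
Write $B'=B(W',N')$ and $B''=B(W'',N'')$. Then $\sHom(B'',B')$ is the
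bundle of the nilpotent system $\sHom(W'',W')$ with the operators
$\phi\mapsto N'_i\phi-\phi N''_i$. We apply Lemma \ref{parallel} to this
system.

In degree $0$, it says that the holomorphic maps $B''\to B'$ are exactly
the maps of local systems $\phi:W''\to W'$ with $N'_i\phi=\phi N''_i$ for
all $i$. This is the first assertion.

In degree $1$, it says that the class of an extension in
$H^1(T,\sHom(B'',B'))$ is represented by a closed form
$\nu=\sum\nu_i\,d\bar z_i$, where the $\nu_i:W''\to W'$ are maps of local
systems. The extension is then the smooth bundle $B'\oplus B''$ with the
Dolbeault operator
\[
\begin{pmatrix}\db_{N'}&\nu\\0&\db_{N''}\end{pmatrix}
=\db+\sum_i d\bar z_i\wedge N_i,
\qquad
N_i:=\begin{pmatrix}N'_i&\nu_i\\0&N''_i\end{pmatrix}.
\]
The $N_i$ are nilpotent endomorphisms of $W:=W'\oplus W''$. Closedness of
$\nu$ means that $N'_i\nu_j-\nu_jN''_i=N'_j\nu_i-\nu_iN''_j$ for all $i,j$,
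and this is the condition $N_iN_j=N_jN_i$.
\end{pf}


\section{Subvarieties and reflexive sheaves on a generic torus}
\label{reflexive}

\subsection{Subvarieties}

The idea of the following proof comes from \cite[Subsection 3.1]{V1}.

\begin{proposition}\label{finite}
Every proper closed analytic subset of a generic torus $T$ is finite.
\end{proposition}

\begin{pf}
Otherwise, choose an irreducible subvariety $Z\neq T$ of least positive
dimension $k$.

If $k=1$, the normalization $C\to Z\subset T$ induces a non-zero
homomorphism from the Jacobian of $C$ to $T$. Its image is a subtorus,
hence all of $T$. A quotient of an abelian variety is projective, so $T$
has a non-zero integral $(1,1)$-class, a contradiction.

Let $k\geq2$. By minimality, $\Sing Z$ is finite. The smooth part $Z_0$ of
$Z$ is connected, and we view its tangent spaces as subspaces of $\C^n$.
Suppose that two of them differ. Then some constant holomorphic $k$-form
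vanishes on the first and not on the second. Its restriction to $Z_0$ is
a section of the canonical bundle, whose zero set $D$ is non-empty and of
pure dimension $k-1>0$. Since $D$ is closed and analytic in
$T\setminus\Sing Z$, its closure in $T$ is analytic by the Remmert--Stein
theorem. This contradicts the minimality of $k$.

So all tangent spaces of $Z_0$ are equal to one subspace $H\subset\C^n$.
The constant vector fields from $H$ are tangent to $Z_0$. For $x\in Z_0$,
the analytic set $\{h\in H\mid x+h\in Z\}$ therefore contains a
neighbourhood of $0$, and equals $H$. By density, $Z+H\subset Z$. Consider
the stabilizer
\[
\{t\in T\mid Z+t=Z\}=\bigcap_{z\in Z}(Z-z),
\]
where the equality holds because $Z$ is irreducible. It is a closed
analytic subgroup which contains the image of $H$ and lies in a translate
of $Z$. Its identity component is a subtorus different from $0$ and $T$,
again a contradiction.
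\end{pf}

\subsection{Reflexive sheaves}

We need two general theorems. The first is due to Bando and Siu \cite{BS},
and is stated in this form in \cite[Appendix]{Vo}.

\begin{theorem}\label{BS}
Let $(X,\omega)$ be a compact K\"ahler manifold of dimension $n$, and $F$
a slope-stable reflexive sheaf on $X$ with $c_1(F)=0$ in $H^2(X,\R)$ and
$c_2(F)\cdot[\omega]^{n-2}=0$. Then $F\cong W\otimes_\C\calo_X$ for a
unitary local system $W$.
\end{theorem}

The second is the Hartogs theorem for cohomology classes \cite{Sch}.

\begin{theorem}\label{Scheja}
Let $E$ be a holomorphic vector bundle on a complex manifold $X$ of
dimension at least $3$, and $S\subset X$ a finite set. Then the
restriction map $H^1(X,E)\to H^1(X\setminus S,E)$ is bijective.
\end{theorem}

By the ordinary Hartogs theorem, sections of a dual sheaf extend uniquely
across a finite set. Consequently, an isomorphism between two reflexive
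sheaves defined outside a finite subset of $T$ extends uniquely to an
isomorphism on $T$.

The induction in the next proof follows \cite[Appendix]{Vo}.

\begin{proposition}\label{hull}
Let $F$ be a coherent sheaf on a generic torus $T$. Then the natural map
$\iota:F\to F^{**}$ is an isomorphism outside a finite set, and
$F^{**}\cong B(W,N)$ for some $(W,N)\in\Nil(T)$.
\end{proposition}

\begin{pf}
The set where $F$ is not locally free is a proper closed analytic subset.
It is finite by Proposition \ref{finite}, which gives the first assertion.
For the second, it is now enough to show that $F$ is isomorphic to some
$B(W,N)$ outside a finite set. We use induction on $r=\rk F$, taking $W=0$
when $r=0$. Let $r>0$. Replacing $F$ by $F^{**}$, we may assume that $F$
is reflexive.

Suppose that $F$ has no coherent subsheaf $F'$ with $0<\rk F'<r$. Then
$F$ is stable. Its Chern classes $c_1$ and $c_2$ are rational Hodge
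classes,\footnote{To recall why, let $F$ be locally free outside the
finite set $S$. Take a projective modification $\pi:\tilde T\to T$, with
$\tilde T$ smooth and $\pi$ an isomorphism over $T\setminus S$, such that
$\tilde F=\pi^*F/\text{torsion}$ is locally free. The Hodge class
$\pi_*c_p(\tilde F)$ agrees with $c_p(F)$ on $T\setminus S$, and
$H^{2p}(T,\Q)\to H^{2p}(T\setminus S,\Q)$ is injective for $p<n$.}
so they vanish. Theorem \ref{BS} gives $F\cong B(W,0)$.

Suppose that such a subsheaf $F'$ exists. By induction, outside a finite
set $S$ the sheaves $F'$ and $F/F'$ are isomorphic to bundles
$B'=B(W',N')$ and $B''=B(W'',N'')$. Thus $F|_{T\setminus S}$ is an
extension of $B''$ by $B'$, with a class in
$H^1(T\setminus S,\sHom(B'',B'))$. By Theorem \ref{Scheja}, it is the
restriction of an extension of $B''$ by $B'$ on $T$. That extension is of
the form $B(W,N)$ by Corollary \ref{full}.
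\end{pf}


\section{Isolated singularities of coherent sheaves}\label{singular}

We now show that a sheaf is recovered from its double dual and its stalks.

\begin{definition}
An object $(E,v)$ of the category $\calp(T)$ is a holomorphic vector
bundle $E$ on $T$ together with maps of $\calo_{T,x}$-modules
$v_x:M_x\to E_x$ for $x\in T$. Here $E_x$ denotes the stalk of $E$.
Each $v_x$ must have finite-dimensional kernel and cokernel, and all but
finitely many $v_x$ must be bijective. A morphism consists of a
holomorphic map of bundles $\beta:E\to E'$ and module maps
$g_x:M_x\to M'_x$ such that $v'_xg_x=\beta_xv_x$.
\end{definition}

Let $T$ be generic and $F\in\Coh(T)$. By Proposition \ref{hull}, $F^{**}$
is a bundle. The kernel and cokernel of $\iota:F\to F^{**}$ are coherent
with finite support, so their stalks are finite-dimensional. We get a
functor
\[
\Phi:\;\Coh(T)\longrightarrow\calp(T),\qquad
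F\longmapsto\bigl(F^{**},\ (\iota_x:F_x\to F^{**}_x)_{x\in T}\bigr).
\]

\begin{proposition}\label{patch}
For a generic torus $T$, the functor $\Phi$ is an equivalence.
\end{proposition}

\begin{pf}
Given $(E,v)\in\calp(T)$, define a sheaf of $\calo_T$-modules
$G=\Psi(E,v)$ by
\[
G(U):=\Bigl\{(s,(m_x))\in E(U)\times\prod_{x\in U}M_x\ \Bigm|\
s_x=v_x(m_x)\text{ for all }x\in U\Bigr\}.
\]
This is functorial in $(E,v)$. There are projections $p:G\to E$ and
$e_x:G_x\to M_x$, which satisfy $p_x=v_xe_x$. Let $S$ be the finite set of
points where $v_x$ is not bijective.

{\em Each $e_x$ is bijective.} At a point $y\notin S$, the component $m_y$
is uniquely determined by $s$ and imposes no condition on it. So, for a
neighbourhood $U$ of $x$ with $U\cap S\subset\{x\}$, we have
\[
G(U)=\{(s,m)\in E(U)\times M_x\mid s_x=v_x(m)\}.
\]
Passing to the limit over $U$ gives $G_x=E_x\times_{E_x}M_x=M_x$.

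{\em The sheaf $G$ is coherent.} By the previous step, the kernel and
cokernel of $p$ are supported on $S$ and have finite-dimensional stalks.
They are therefore iterated extensions of the skyscraper sheaves $\C_x$,
$x\in S$, and hence coherent. As $E$ is coherent, so is the image of $p$,
and then so is $G$.

{\em The functors $\Phi$ and $\Psi$ are quasi-inverse.} The map $p$
factors as $p^{**}\circ\iota$, with $p^{**}:G^{**}\to E^{**}=E$. This map
of reflexive sheaves is an isomorphism outside $S$, hence everywhere.
Since $p^{**}_x\iota_x=v_xe_x$, the pair $(p^{**},(e_x))$ is a natural
isomorphism $\Phi\Psi(E,v)\to(E,v)$. In the other direction, for
$F\in\Coh(T)$ consider the natural map
\[
F\longrightarrow\Psi\Phi(F),\qquad t\longmapsto(\iota(t),(t_x)).
\]
Its stalk at $x$, followed by the bijection $e_x$, is the identity of
$F_x$. So it is an isomorphism.
\end{pf}


\section{Independence of the complex structure}\label{final}

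\noindent{\bf Proof of Theorem \ref{structure}:}
By Proposition \ref{patch}, it suffices to show that the functor
\[
\calc(T)\longrightarrow\calp(T),\qquad
(W,N,(u_x))\longmapsto\bigl(B(W,N),(\tau_xu_x)\bigr),
\]
is an equivalence. Every bundle on $T$ is isomorphic to some $B(W,N)$ by
Proposition \ref{hull}, and the $\tau_x$ are bijective. Hence the functor
is essentially surjective.

A morphism between the images of two objects is a pair $(\beta,(g_x))$
with $\tau'_xu'_xg_x=\beta_x\tau_xu_x$. By Corollary \ref{full},
$\beta=B(\phi)$ for a unique morphism $\phi$ of nilpotent systems. By
\eqref{natural}, the condition on $(\beta,(g_x))$ is equivalent to
$u'_xg_x=(\phi_x\otimes1)u_x$, which is the condition defining morphisms
in $\calc(T)$. Hence the functor is fully faithful. All the functors used
are $\C$-linear.\ \rule{4pt}{4pt}

\medskip

\noindent{\bf Proof of Theorem \ref{main}:}
The tori $T$ and $T'$ are both homeomorphic to $(S^1)^{2n}$. Any
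homeomorphism between them identifies $\calc(T)$ with $\calc(T')$.
By Theorem \ref{structure},
\[
\Coh(T)\cong\calc(T)\cong\calc(T')\cong\Coh(T').\quad\rule{4pt}{4pt}
\]

\begin{remark}
The assumption on $H^{2,2}$ was used only to obtain
$c_2(F)\cdot[\omega]^{n-2}=0$ in Proposition \ref{hull}. Both theorems
therefore remain true if we replace it by the weaker assumption that the
rational $(2,2)$-classes are orthogonal to $[\omega]^{n-2}$ for some
K\"ahler class $[\omega]$. Voisin \cite{Vo} shows that a very general
$4$-dimensional torus of Weil type has this property, is simple, and has
no non-zero integral $(1,1)$-classes. Such a torus carries non-zero
integral $(2,2)$-classes, yet its category of coherent sheaves is
equivalent to that of a generic $4$-dimensional torus.
\end{remark}


\end{document}
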